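# Morse boundary rigidity and uniform perfectness: a converse and an extension theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Liu proved that a uniformly Morse based space with uniformly perfect Morse boundary is Morse boundary rigid. We prove the converse for spaces with a coarse pole. Having a coarse pole is a necessary condition, so this gives a full characterization, and we show that none of its conditions can be omitted. We also determine which bijections between Morse boundaries of uniformly Morse based spaces with coarse poles are induced by quasi-isometries. This requires neither hyperbolicity, nor cocompactness, nor uniform perfectness.

## 1. Introduction

All spaces are proper and geodesic, and a *line* is a bi-infinite geodesic. A geodesic is *$N$-Morse* if every $(K,C)$-quasi-geodesic with endpoints on it stays within $N(K,C)$ of it. We write $\partial_*X$ for the Morse boundary. A subset of $X\cup\partial_*X$ is *$N$-Morse* if all geodesics between its points are $N$-Morse.

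Following [HL], a space $X$ is

- *uniformly Morse based (UMB)* if, for some $N$, every point is the origin of an $N$-Morse ray;
- *center-exhaustive* if, for some $N$ and $K$, every point is within $K$ of all three sides of an ideal triangle on an $N$-Morse triple;
- *Morse boundary rigid* if $\partial:\mathcal{QI}(X)\to\operatorname{Homeo}(\partial_*X)$ is injective.

Uniform perfectness of $\partial_*X$ and Morse geodesic richness are as in [HL, §3]. They enter only through the theorem of Han and Liu quoted below.

Let $m(a,b,c)$ be a coarse center of a boundary triple (see §2). The *cross-ratio* of four distinct boundary points is
$$[a,b;c,d]=d\big(m(a,b,c),m(a,b,d)\big).$$
Following [CCM], a bijection $f:\partial_*X\to\partial_*Y$ is *2-stable* if for each $M$ there is $M'$ such that $f$ sends $M$-Morse pairs to $M'$-Morse pairs. It is *quasi-Möbius* if for each $M$ there is a nondecreasing $\eta_M:[0,\infty)\to[0,\infty)$ with
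$$[fa,fb;fc,fd]\le \eta_M([a,b;c,d])$$
for all $M$-Morse quadruples. We call $f$ *power quasi-Möbius* if every $\eta_M$ can be taken affine. The name reflects that this cross-ratio is logarithmic.

### Previous results

**Theorem (Han–Liu [HL, Theorem 1.1]).** *If $|\partial_*X|\ge3$, then conditions (1)–(3) of Theorem A below are equivalent, and they imply that $X$ is Morse boundary rigid.*

A converse was known for Gromov hyperbolic spaces with a pole, by Liang and Zhou [LZ]. Baik [B] studies center-exhaustiveness for sublinearly Morse boundaries, but does not treat rigidity.

Charney, Cordes and Murray [CCM], extending Paulin [P], considered cocompact spaces with at least three Morse boundary points. They proved that a boundary homeomorphism $f$ is induced by a quasi-isometry if and only if $f^{\pm1}$ are 2-stable and quasi-Möbius. Han and Liu [HL, Theorem 1.4] extended this to the case where both spaces are center-exhaustive. Without uniform perfectness, the known result is the extension theorem of Bonk and Schramm [BS] for power quasisymmetries, which requires hyperbolicity.

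### New results

We say that $X$ has a *coarse pole* if there are $o,K,C$ such that every point is within $C$ of a $(K,C)$-quasi-geodesic ray from $o$. This is the quasi-isometry invariant form of having a pole.

We say that $X$ has *long necks* if there is $D$ such that, for every $R$, some geodesic $\sigma:[-R,R]\to X$ satisfies $B(\sigma(0),R)\subset\mathcal N_D(\sigma)$. Balls and neighbourhoods are closed.

**Theorem A.** *Let $|\partial_*X|\ge 3$. The following are equivalent.*

1. *$X$ is UMB and $\partial_*X$ is uniformly perfect.*
2. *$X$ is Morse geodesically rich.*
3. *$X$ is center-exhaustive.*
4. *$X$ is UMB, has a coarse pole, and is Morse boundary rigid.*
5. *$X$ is UMB, has a coarse pole, and does not have long necks.*

*If $X$ is UMB with a coarse pole and these conditions fail, then $\ker\partial$ contains a copy of the group $\operatorname{Bilip}_+[0,1]$ of increasing bi-Lipschitz homeomorphisms of $[0,1]$. None of the three requirements in (4) can be omitted.*

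Everything beyond the equivalence of (1)–(3) is an addition to [HL]. For hyperbolic $X$, (3)⇔(4) is the theorem of [LZ].

**Theorem B.** *Let $X,Y$ be UMB spaces with coarse poles, with $|\partial_*X|\ge3$. A bijection $f:\partial_*X\to\partial_*Y$ is induced by a quasi-isometry if and only if $f$ and $f^{-1}$ are 2-stable and power quasi-Möbius. If $X$ is center-exhaustive, the word "power" may be omitted.*

The last sentence contains the quasi-Möbius part of [HL, Theorem 1.4]. It assumes center-exhaustiveness of only one space, and it does not assume that $f$ is continuous.

Thus, for $X$ as in Theorem B, $\mathcal{QI}(X)$ always maps onto the group of boundary bijections described there. The map is an isomorphism exactly when $\partial_*X$ is uniformly perfect.

Condition (5) also shows that uniform perfectness is often automatic.

**Corollary C.** *A UMB space satisfies (1)–(5) if it is*

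*(a) a one-ended, geodesically complete CAT(0) space, such as a Hadamard manifold of dimension at least 2; or*

*(b) a nonamenable connected graph of bounded degree.*

The idea of sliding along long unbranched segments comes from [LZ]. Without hyperbolicity, the difficulty is that the space around such a segment could extend in directions that the Morse boundary does not see. Proposition 3.1 and Lemma 4.1 rule this out.

## 2. Preliminaries

A constant or gauge is *controlled* if it depends only on the fixed spaces and maps, and on the constants and gauges in the hypotheses at hand. It never depends on the particular points or geodesics. A geodesic or finite set is *controlled* if it is Morse with a controlled gauge. *Near* means within controlled distance, and $p\approx q$ means that $p$ is near $q$.

We write $[u,v]$ for a geodesic between $u,v\in X\cup\partial_*X$, with $[\xi,\xi]=\emptyset$ for $\xi\in\partial_*X$. We use the following standard facts; see [C], [CCM, Lemmas 2.2–2.5] and [HL, §2].

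**(M1)** Subgeodesics of $N$-Morse geodesics are controlled. So are geodesics of length at most $r$.

**(M2)** Distinct points of $X\cup\partial_*X$ are joined by a Morse geodesic. If one such geodesic is $N$-Morse, then all are controlled and at controlled Hausdorff distance from each other. A continuous $(K,C)$-quasi-geodesic with the same endpoints as an $N$-Morse segment is at controlled Hausdorff distance from it.

**(M3)** If two sides of a triangle in $X\cup\partial_*X$ are $N$-Morse, then the third is controlled and the triangle is $\delta$-slim with $\delta$ controlled. Cutting along a diagonal gives the same for quadrilaterals with three $N$-Morse sides.

**(M4)** One can choose a point $m(\tau)$ for each three-element set $\tau\subset\partial_*X$ so that the following holds. If $\tau$ is $N$-Morse, then $m(\tau)$ is near all three sides, and every point within $r$ of all three sides is near $m(\tau)$.

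**(M5)** Two $N$-Morse rays with the same ideal endpoint, and with origins within $r$, are near each other at equal times. The same holds for two $N$-Morse segments whose corresponding endpoints are within $r$, parametrized at constant speed on a common interval. (By (M1)–(M3) the Hausdorff distance is controlled. Now compare distances from the origins.)

**(M6)** If $F$ is a quasi-isometry, then $\partial F$ is 2-stable and $F(m(\tau))\approx m(\partial F(\tau))$ for $N$-Morse triples $\tau$. In particular, $\partial F$ is power quasi-Möbius [CCM, Theorem 3.7 and its proof].

**Lemma 2.1.** *Let $J$ be an interval and $t_0\in J$. If $h:J\to\mathbb R$ changes distances by at most $\varepsilon$, then there is an isometry $\iota$ of $\mathbb R$ with $\iota(t_0)=h(t_0)$ and $|h-\iota|\le5\varepsilon$ on $J$.*

*Proof.* Assume $t_0=h(t_0)=0$. Then $|h(t)-e_tt|\le\varepsilon$ for some signs $e_t$. If $e_s\ne e_t$, then
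$$2\min(|s|,|t|)=\big||s+t|-|s-t|\big|\le3\varepsilon .$$
So $e_t$ is constant on $\{|t|>2\varepsilon\}$. For $|t|\le2\varepsilon$, either sign gives error at most $5\varepsilon$. ∎

For $\lambda\ge1$, a *$\lambda$-path* is a 1-Lipschitz map $P$ from a closed interval to $X$ with
$$|s-t|\le\lambda\, d(P(s),P(t))+\lambda .$$
It is a $(\lambda,1)$-quasi-geodesic. Conversely, joining the integer points of a quasi-geodesic ray or line by geodesics and rescaling time gives a $\lambda$-path through those points, with $\lambda$ controlled.

**Lemma 2.2.** *Let $P$ be a $\lambda$-path.*

*(a) Let $P(s)$ be a point of $P$ closest to $w$. Each of the two parts into which $s$ cuts $P$, concatenated with $[P(s),w]$, is a $3\lambda$-path.*

*(b) Suppose that $P$ is compact and passes through $x$, and let $\gamma$ be an $N$-Morse geodesic. Suppose that each endpoint $e$ of $P$ either lies on $\gamma$ or satisfies $d(x,e)>3\lambda(2d(e,\gamma)+1)$. Then $d(x,\gamma)\le N(9\lambda,1)$.*

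*Proof.* (a) This is the usual closest-point argument. For $u\in P$ and $v\in[P(s),w]$ we have $d(v,P(s))\le d(u,v)$, and hence $d(u,P(s))\le2d(u,v)$. So the parameters of $u$ and $v$ differ by at most $(2\lambda+1)d(u,v)+\lambda$.

(b) Let $e\notin\gamma$ be an endpoint, let $w\in\gamma$ be closest to $e$, and put $h=d(e,w)$. A point of $P$ closest to $w$ is within $2h$ of $e$. The part of $P$ between that point and $e$ has diameter at most $\lambda(2h+1)$, so it misses $x$. Replace this part by a geodesic to $w$. By (a) we get a $3\lambda$-path through $x$. Repeating at the other end gives a $9\lambda$-path through $x$ with both endpoints on $\gamma$. ∎

The bound in (b) does not depend on $d(e,\gamma)$. This independence is used in both of the next two sections.

## 3. From Morse rays to Morse lines

Call $X$ *lined* if there are $N_0,C_0$ such that every point is within $C_0$ of an $N_0$-Morse line. A lined space is UMB by (M1) and (M3). It has a coarse pole by Lemma 2.2(a), applied with $w=o$. We now prove the converse.

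**Proposition 3.1.** *Let $X$ be UMB with a coarse pole. If $|\partial_*X|\ge2$, then $X$ is lined. Otherwise $X$ lies in a bounded neighbourhood of a ray.*

*Proof.* There are $o$ and $\lambda$ such that every point is near a $\lambda$-path $q:[0,\infty)\to X$ from $o$. Fix Morse rays $\omega_1,\omega_2$ from $o$, with distinct ends if $|\partial_*X|\ge2$. Choose $N$ so that these rays are $N$-Morse and every point is the origin of an $N$-Morse ray. Put $D=N(27\lambda,1)$.

*Claim. A point $x$ on such a path $q$ is either near a controlled line, or within $D$ of both $\omega_1$ and $\omega_2$.*

The claim suffices. If $|\partial_*X|=1$, there are no Morse lines, so all of $X$ is near $\omega_1$. Otherwise $\omega_1,\omega_2$ follow opposite halves of a Morse line, by (M5). Then $\mathcal N_D(\omega_1)\cap\mathcal N_D(\omega_2)$ is bounded, and so it is near that line.

To prove the claim, take an $N$-Morse ray $\rho$ from $x$, with end $\xi$. Put $z=\rho(T)$, where the large constant $T$ is fixed below. Cut $q$ at a point closest to $z$, and keep a part containing $x$. Lemma 2.2(a) gives a $3\lambda$-path $P$ that starts at $z$, passes through $x$, and then follows $q$ either back to $o$ or out to infinity. Choose successive points $x_0=x,x_1,x_2,\dots$ on $P$ with $d(x_{j-1},x_j)\le1$, ending at $o$ or tending to infinity accordingly.

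We show by induction that, unless $x$ is near a controlled line,
$$\text{every $N$-Morse ray from $x_j$ passes within $D$ of $x$.}\tag{3.1}$$
This is trivial for $j=0$. Assume it for $j-1$. By (M1) and (M3), $[x,x_{j-1}]$ and hence $[x,x_j]$ have gauges depending only on $N$ and $\lambda$.

Let $\rho_j$ be an $N$-Morse ray from $x_j$, with end $\xi_j$. By (M2) and (M3) there are $\delta,H,N_1$, depending only on $N$ and $\lambda$ and **not on $T$ or $j$**, such that:

- the quadrilateral with sides $\rho$, $[x,x_j]$, $\rho_j$, $[\xi_j,\xi]$ is $\delta$-slim;
- $[\xi_j,\xi]$ is empty or $N_1$-Morse;
- $[x,x_j]$ lies within $H$ of the part of $P$ from $x$ to $x_j$.

Fix $T>9\lambda(2\delta+H+1)$. The point $z\in\rho$ is within $\delta$ of one of the other three sides.

That side cannot be $[x,x_j]$. If it were, $z$ would be within $\delta+H$ of a point of $P$ whose parameter differs from that of $z$ by at least $T$. This would force $T\le3\lambda(\delta+H+1)$.

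If the side is $[\xi_j,\xi]$, then $x$ is within $T+\delta$ of an $N_1$-Morse line, and the claim holds.

If the side is $\rho_j$, apply Lemma 2.2(b) to the part of $P$ from $z$ to $x_j$. It gives $d(x,\rho_j)\le N(27\lambda,1)=D$. This completes the induction.

If the sequence $(x_j)$ ends at $o$, then (3.1) proves the claim. Otherwise, by Arzelà–Ascoli, a subsequence of the reparametrized rays $\rho_j$ converges to a line $\alpha$ with $d(x,\alpha)\le D$.

It remains to see that $\alpha$ is controlled. Take a $(K,C)$-quasi-geodesic with endpoints on $\alpha$. For large $j$ in the subsequence, moving its endpoints by at most 1 makes it a $(K,C+2)$-quasi-geodesic with endpoints on $\rho_j$. Passing to the limit, it lies within $N(K,C+2)$ of $\alpha$. ∎

## 4. The branching lemma

Let $X$ be lined, with data $N_0,C_0$. Let $\alpha:\mathbb R\to X$ be a Morse line from $a$ to $b$. For $c\in\partial_*X\setminus\{a,b\}$, choose an integer $t=t_\alpha(c)$ minimizing $d(\alpha(t),m(a,b,c))$. If $\{a,b,c\}$ is controlled, then $\alpha(t_\alpha(c))\approx m(a,b,c)$. Define the *branch set*
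$$\Sigma_M(\alpha)=\{t_\alpha(c): c\notin\{a,b\},\ \{a,b,c\}\text{ is $M$-Morse}\}\subset\mathbb Z .$$

**Lemma 4.1.** *For every gauge $N$ there are a gauge $N^+$ and constants $D,K$ such that the following hold for every $N$-Morse line $\alpha$ and every $M\ge N^+$.*

*(a) Every point $y$ with $d(y,\alpha)=D$ is within $K$ of $\alpha(\Sigma_M(\alpha))$.*

*(b) If $d(t,\Sigma_M(\alpha))>R+K$, then every point of $B(\alpha(t),R)$ is at distance less than $D$ from $\alpha$.*

*(c) If $d(\alpha(t),m(\tau))\le r$ for an $M'$-Morse triple $\tau$, then $d(t,\Sigma_M(\alpha))$ is bounded in terms of $N,M',r$. In particular, $\Sigma_M(\alpha)\ne\emptyset$ if $|\partial_*X|\ge3$.*

*Proof.* (a) Put $D=N(9,1)+C_0+1$. Take an $N_0$-Morse line $\beta$ with $d(y,\beta(0))\le C_0$. Then
$$N(9,1)<d(\beta(0),\alpha)\le D+C_0.$$
Let $p\in\alpha$ be closest to $\beta(0)$. By (M1)–(M3), the set $\{p,\beta(0),a,b,\beta(\pm\infty)\}$ is $N^+$-Morse for a controlled gauge $N^+$.

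For an end $c$ of $\beta$, let $\beta_c$ be the half of $\beta$ from $\beta(0)$ to $c$. The quadrilaterals $(\beta(0),p,a,c)$ and $(\beta(0),p,b,c)$ are slim, and the side $[\beta(0),p]$ has controlled length. So there is a controlled $\delta$ with
$$\beta_c\subset\mathcal N_\delta(\alpha\cup[a,c])\quad\text{and}\quad\beta_c\subset\mathcal N_\delta(\alpha\cup[b,c]).$$

Put $T=6\delta+4$. If both points $\beta(\pm T)$ were within $\delta$ of $\alpha$, Lemma 2.2(b) with $\lambda=1$ would give $d(\beta(0),\alpha)\le N(9,1)$, which is false. So one of them, say $w\in\beta_c$, is not within $\delta$ of $\alpha$.

Then $w$ is within $\delta$ of both $[a,c]$ and $[b,c]$. In particular these are nonempty, so $c\notin\{a,b\}$. Since $d(y,w)\le T+C_0$ and $d(y,\alpha)=D$, (M4) gives $y\approx m(a,b,c)\approx\alpha(t_\alpha(c))$.

(b) Otherwise, by continuity along a geodesic from $\alpha(t)$, the ball contains a point at distance exactly $D$ from $\alpha$. Then (a) gives $d(t,\Sigma_M(\alpha))\le R+K$.

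(c) Let $\gamma_1,\gamma_2,\gamma_3$ be rays from $\alpha(t)$ to the points of $\tau$. They are controlled. By (M5), any two follow opposite halves of a side of $\tau$. Hence $d(\gamma_i(R),\gamma_j(R))\ge2R-c_0$ for $i\ne j$ and all $R$, with $c_0$ controlled.

If $B(\alpha(t),R)\subset\mathcal N_D(\alpha)$, then each $\gamma_i(R)$ is within $2D$ of $\alpha(t-R)$ or $\alpha(t+R)$. Two of them are then within $4D$ of each other. This is impossible for $R=2D+c_0+1$, so (b) gives $d(t,\Sigma_M(\alpha))\le R+K$. ∎

## 5. Rigidity

We will use the following consequence of the triangle inequality. If $\sigma$ is a geodesic whose domain contains $[t-R,t+R]$, then
$$B(\sigma(t),R)\subset\mathcal N_D(\sigma)\ \Longrightarrow\ B(\sigma(t),R)\subset\mathcal N_{2D}\big(\sigma[t-R,t+R]\big).\tag{5.1}$$

**Proposition 5.1.** *If $X$ has long necks, then $\operatorname{Bilip}_+[0,1]$ embeds in $\ker\partial$.*

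*Proof.* Fix a bounded set and a radius $R$. In a neck $\sigma:[-R',R']\to X$ with $R'$ large, one of the two balls $B(\sigma(\pm R'/2),R)$ misses that set. Using (5.1) and doubling $D$, we can therefore choose geodesics $\sigma_n:[-R_n,R_n]\to X$ such that:

- the balls $B_n=B(\sigma_n(0),R_n)$ are pairwise disjoint;
- $B_n\subset\mathcal N_D(\sigma_n)$;
- $R_n>50(D+1)$ and $R_n\to\infty$.

Choose maps $\pi_n:B_n\to[-R_n,R_n]$ with $\pi_n\sigma_n=\mathrm{id}$ and $d(y,\sigma_n\pi_n(y))\le D$. Then $\pi_n$ changes distances by at most $2D$, and $|\pi_n(y)|\ge d(y,\sigma_n(0))-D$.

Put $I_n=[0,R_n/2]$. For $g\in\operatorname{Bilip}_+[0,1]$, let $g_n$ be $g$ rescaled to $I_n$ and extended by the identity. Define
$$F_g=\sigma_n\circ g_n\circ\pi_n\ \text{ on }B_n,\qquad F_g=\mathrm{id}\ \text{ outside }\textstyle\bigcup_n B_n.$$
Then $F_gF_h=F_{gh}$, and $F_{\mathrm{id}}$ moves points by at most $D$.

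Suppose $d(y,y')\le1$. If both points lie in one $B_n$, their images are within $\operatorname{Lip}(g)(1+2D)$. Otherwise, each of the two points either lies outside all the balls, or lies in some $B_n$ and has $|\pi_n|>R_n-1-D>R_n/2$. In this case both are moved by at most $D$.

So $F_g$ is coarsely Lipschitz with coarse inverse $F_{g^{-1}}$. Thus $g\mapsto[F_g]$ is a homomorphism to $\mathcal{QI}(X)$. It is injective because $R_n\to\infty$.

Let $\gamma$ be a geodesic ray. We show that $F_g(\gamma)$ lies in a bounded neighbourhood of $\gamma$. At most one ball contains $\gamma(0)$, and the displacement is bounded on that ball. So it suffices to consider $y=\gamma(t_0)\in B_n$ with $\pi_n(y)\in I_n$ and $\gamma(0)\notin B_n$.

Let $J$ be the component of $\gamma^{-1}(B_n)$ containing $t_0$. It is a compact interval, and $|\pi_n\gamma|\ge R_n-D$ at both its ends. Lemma 2.1 gives an isometry $\iota$ with $\iota(t_0)\in I_n$ and $|\pi_n\gamma-\iota|\le10D$ on $J$. At both ends of $J$ we have $|\iota|\ge R_n-11D>R_n/2$. Hence $\iota(J)\supset I_n$, and
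$$F_g(y)\in\sigma_n(I_n)\subset\mathcal N_{11D}(\gamma).$$

A quasi-geodesic ray in a bounded neighbourhood of $\gamma$ is at finite Hausdorff distance from $\gamma$. Thus $\partial F_g=\mathrm{id}$. ∎

**Proof of Theorem A.** Conditions (1)–(3) are equivalent by [HL]. We prove that (3)–(5) are equivalent, without using the assumption $|\partial_*X|\ge3$.

(3)⇒(4). A center-exhaustive space is lined, so it is UMB with a coarse pole. It is rigid by (M4) and (M6), as in [HL].

(4)⇒(5). This is Proposition 5.1.

(5)⇒(3). By (5.1), a space in a bounded neighbourhood of a ray has long necks. So $X$ is lined, by Proposition 3.1. Put $M=N_0^+$. If $d(t,\Sigma_M(\alpha))$ were not uniformly bounded over all $t$ and all $N_0$-Morse lines $\alpha$, then Lemma 4.1(b) and (5.1) would give long necks. Hence every point of $X$ is near the center of an $M$-Morse triple.

If $X$ is UMB with a coarse pole and (5) fails, Proposition 5.1 gives the statement about $\ker\partial$. The independence of the requirements in (4) is proved in §7. ∎

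**Proof of Corollary C.** It suffices to verify (5), since (5) implies (3) and hence $|\partial_*X|\ge3$.

(a) Geodesic completeness gives a coarse pole. Suppose $\sigma$ is a neck with $R>D$. Extend $\sigma$ to a line, and let $p$ be the closest-point projection to that line, which is continuous.

If $p(z)=\sigma(0)$, then every $z'\in[\sigma(0),z]$ satisfies $d(z',\sigma)=d(z',\sigma(0))$. This forces $d(z,\sigma(0))\le D$. So the set $p^{-1}(\sigma(0))$ is bounded. It separates the two halves of the line, contradicting one-endedness.

(b) Let the degrees be at most $\Delta$. Long necks would give arbitrarily large balls whose boundary spheres have boundedly many vertices. This contradicts nonamenability.

By Lemma 2.2(a), it remains to put each vertex $x_0$ on a bi-infinite quasi-geodesic with uniform constants. Such quasi-geodesics in nonamenable graphs go back to [BeS]. We use a counting argument in the style of [R].

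Simple random walk satisfies $p_n(u,v)\le\Delta\theta^n$ for some $\theta<1$ [W, Theorem 10.3]. Choose an integer $L$ with
$$(L+2)k\Delta^{k+1}\theta^{Lk}\le4^{-k}\quad\text{for all }k\ge1.$$
Let $y_0=x_0,y_1,\dots$ be the walk observed every $L$ steps. Let $Q$ be a set of vertices with $|Q\cap B(x_0,r)|\le r+1$ for all $r$. Let $w_n$ be the probability that
$$d(y_i,y_j)\ge j-i\quad\text{and}\quad d(y_j,Q)\ge j\qquad\text{for all }0\le i\le j\le n.$$

Given the walk up to $y_{n-k}$, the event $d(y_{n-k},y_n)<k$ has probability at most $\Delta^{k+1}\theta^{Lk}$. The event $d(y_n,Q)<n$ involves at most $(L+1)n$ points of $Q$, so it has probability at most $(L+1)n\Delta^{n+1}\theta^{Ln}$. Since $w_0=1$,
$$w_n\ge w_{n-1}-\sum_{k=1}^n4^{-k}w_{n-k}.$$
By induction $w_n\ge w_{n-1}/2>0$. König's lemma now gives an infinite sequence, with steps of length at most $L$, that satisfies all these conditions.

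Apply this with $Q=\emptyset$ to get $(x_i)$, and then with $Q=\{x_i\}$ to get $(y_j)$. Then
$$d(x_i,y_j)\ge\max(j,\,i-Lj)\ge\frac{i+j}{L+2}.$$
So the two sequences together form the required quasi-geodesic. ∎

## 6. Proof of Theorem B

Necessity is (M6). For sufficiency, note that $X$ and $Y$ are lined by Proposition 3.1. Take $N_0,C_0$ valid for both. Write $c'=f(c)$ and $\tau'=f(\tau)$.

### 6.1. Centers and their order

Part (a) of the next lemma adapts an argument of [P] and [CCM].

**Lemma 6.1.** *Let $f$ be 2-stable and quasi-Möbius, and let $\tau$ be an $M$-Morse triple.*

*(a) If $\sigma$ is an $M$-Morse triple with $d(m(\tau),m(\sigma))\le r$, then $m(\tau')\approx m(\sigma')$.*

*(b) If $m(\tau)$ is within $r$ of an $M$-Morse line $[p,q]$, then $m(\tau')$ is near $[p',q']$.*

*(c) Let $\alpha$ be a line from $a$ to $b$, and $\alpha'$ a line from $a'$ to $b'$. If $\{a,b,c\}$ and $\{a,b,d\}$ are $M$-Morse triples with $t_\alpha(c)\le t_\alpha(d)$, then $t_{\alpha'}(c')-t_{\alpha'}(d')$ has a controlled upper bound.*

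*Proof.* Put $x=m(\tau)$. In (a) and (b), all the boundary points involved are joined to $x$ by controlled rays, so they form a controlled set. For two such points let $\langle u,v\rangle$ be the infimal distance from $x$ to a line $[u,v]$, with $\langle u,u\rangle=\infty$. Slimness gives
$$\langle u,w\rangle\ge\min(\langle u,v\rangle,\langle v,w\rangle)-\delta$$
with $\delta$ controlled. Call a triple *$k$-spread* if $\langle\cdot,\cdot\rangle\le k$ on its three pairs. Then:

$(\dagger)$ If $\omega$ is $k$-spread, then for each $v$ at most one $u\in\omega$ has $\langle u,v\rangle>k+\delta$.

(a) Both $\tau$ and $\sigma$ are $k_0$-spread with $k_0$ controlled. Suppose $\omega\ne\sigma$ is $k$-spread with $k\ge k_0$, and pick $v\in\sigma\setminus\omega$. The exceptional element in $(\dagger)$, if it exists, is not in $\sigma$. Replace it by $v$. If it does not exist, replace any element of $\omega\setminus\sigma$ by $v$. The new triple is $(k+\delta)$-spread and shares one more point with $\sigma$.

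At most three such steps lead from $\tau$ to $\sigma$. All the triples that occur have centers near $x$, by (M4). Consecutive triples share two points, so the distance between their centers is a cross-ratio. Apply the quasi-Möbius inequality at each step.

(b) By $(\dagger)$, some $e\in\tau$ has both $\langle e,p\rangle$ and $\langle e,q\rangle$ controlled. Then $m(p,q,e)\approx x$, and (a) applies.

(c) By (M5), the half of $\alpha$ from $\alpha(t_\alpha(d))$ to $a$ is near $[a,d]$. So $m(a,b,c)$ is near $[a,d]$. By (b), the point $y=\alpha'(t_{\alpha'}(c'))$ is near $[a',d']$.

Suppose $t_{\alpha'}(c')>t_{\alpha'}(d')$. Then (M5) shows that $y$ is also near $[d',b']$. Hence $y\approx m(a',b',d')\approx\alpha'(t_{\alpha'}(d'))$. ∎

### 6.2. Extension along one line

In §§6.2–6.3, assume that $f^{\pm1}$ are 2-stable and power quasi-Möbius.

Let $\alpha$ be an $N$-Morse line from $a$ to $b$, let $M\ge N^+$, and put $\Sigma=\Sigma_M(\alpha)$. This set is nonempty by Lemma 4.1(c). Call the components of $\mathbb R\setminus\Sigma$ *gaps*.

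Choose a line $\alpha'$ from $a'$ to $b'$. For each $s\in\Sigma$, choose $c$ with $\{a,b,c\}$ $M$-Morse and $t_\alpha(c)=s$, and put $\varphi(s)=t_{\alpha'}(c')$. Extend $\varphi$ continuously to $\mathbb R$, affinely on bounded gaps and with slope 1 on unbounded gaps. We call $\Phi=\alpha'\circ\varphi$ an *$(N,M)$-model* for $\alpha$.

The power quasi-Möbius inequalities for $f^{\pm1}$, together with Lemma 6.1(c), give a controlled $A\ge1$ with
$$A^{-1}(t-s)-A\le\varphi(t)-\varphi(s)\le A(t-s)+A\qquad(s\le t\text{ in }\Sigma).\tag{6.1}$$
Models have the following properties.

**(P1)** The maps $\varphi$ and $\Phi$ have controlled Lipschitz constants, by (6.1) and because $\Sigma\subset\mathbb Z$. Each point of $\alpha(\Sigma)$ is near the center of a controlled triple.

**(P2)** If $\alpha(t)\approx m(\tau)$ for a controlled triple $\tau$, then $t$ is near $\Sigma$ and $\Phi(t)\approx m(\tau')$. This follows from Lemma 4.1(c), Lemma 6.1(a) and (P1).

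**(P3)** On each gap, $\Phi$ parametrizes a controlled geodesic at constant speed. On an unbounded gap it has unit speed and tends to the $f$-image of the corresponding end of $\alpha$.

The next lemma says that all models are compatible.

**Lemma 6.2.** *Let $\Phi$ be an $(N_1,M_1)$-model for $\alpha$, and $\Psi$ an $(N_2,M_2)$-model for $\beta$. If $d(\alpha(s),\beta(t))\le r$, then $\Phi(s)\approx\Psi(t)$.*

*Proof.* Write $\Sigma_\alpha,\Sigma_\beta$ for the branch sets. We use only Lemma 4.1 and (P1)–(P3). These remain true when a line, its model and its branch set are reparametrized by one isometry of $\mathbb R$. So assume $s=t=0$. By (P1) and (P2):

$(*)$ If $\alpha(t)\approx\beta(t)$ and $t$ is near one of $\Sigma_\alpha,\Sigma_\beta$, then $t$ is near both, and $\Phi(t)\approx\Psi(t)$.

Let $D,K$ be given by Lemma 4.1 for $N_1$, and put $R_1=12D+r+K$. If $d(0,\Sigma_\alpha)\le R_1$, then $(*)$ finishes the proof. Otherwise $0$ lies in a gap $(u,v)$ of $\Sigma_\alpha$ with $u<-R_1$ and $v>R_1$. At least one of $u,v$ is finite.

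By Lemma 4.1(b), $d(\beta(0),\alpha)<D$. Let $J$ be the component of $\{t:d(\beta(t),\alpha)<D\}$ containing $0$. Apply Lemma 2.1, with $\varepsilon=2D$, to the parameter of a point of $\alpha$ closest to $\beta(t)$. After reversing $\beta$ if necessary, we get
$$d(\alpha(t),\beta(t))\le12D+r\qquad(t\in\bar J).$$

At a finite endpoint $j$ of $J$ we have $d(\beta(j),\alpha)=D$. Lemma 4.1(a) then gives $d(j,\Sigma_\alpha)\le R_1$. Therefore $J\supset(u+R_1,v-R_1)$, and so $\alpha(t)\approx\beta(t)$ throughout $(u,v)$. If the gap is unbounded, $\alpha$ and $\beta$ share the corresponding end.

By $(*)$, every point of $\Sigma_\beta\cap(u,v)$ is near $u$ or $v$. So $I=(u+R_2,v-R_2)$ misses $\Sigma_\beta$ for some controlled $R_2>0$. If $0\notin I$, then $(*)$ applies again.

Suppose $0\in I$. On $I$, both $\Phi$ and $\Psi$ are controlled geodesics of constant speed. They are near each other at each finite end of $I$, by $(*)$. If $I$ is unbounded, both have unit speed and the same ideal endpoint. Now (M5) gives $\Phi(0)\approx\Psi(0)$. ∎

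### 6.3. The quasi-isometry

For each $x\in X$, choose an $N_0$-Morse line $\alpha$, a time $s$ with $d(x,\alpha(s))\le C_0$, and an $(N_0,N_0^+)$-model $\Phi$ for $\alpha$. Put $F(x)=\Phi(s)$.

By Lemma 6.2, points at distance at most 1 have images near each other. So $F$ is coarsely Lipschitz. The same lemma gives
$$F(\gamma(t))\approx\Psi(t)\quad\text{for every $(N,M)$-model $\Psi$ of an $N$-Morse line $\gamma$},\tag{6.2}$$
with error depending on $N$ and $M$. Construct $G:Y\to X$ from $f^{-1}$ in the same way.

*The maps $F$ and $G$ are coarse inverses.* Let $\alpha$ be an $N_0$-Morse line from $a$ to $b$, with $(N_0,N_0^+)$-model $\alpha'\circ\varphi$ and branch set $\Sigma$. The line $\alpha'$ is controlled. Choose a model for $\alpha'$ with respect to $f^{-1}$, with controlled gauges and with target line $\alpha$. Write it as $\alpha\circ\psi$, and let $\Sigma'$ be its branch set.

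By (6.2), $GF(\alpha(t))\approx\alpha(\psi\varphi(t))$. So we must show that $\psi\varphi(t)\approx t$.

By (P1) and (P2) for the two models, this holds whenever $t$ is near $\Sigma$. Moreover, every $s'\in\Sigma'$ is near $\varphi(\Sigma)$. Indeed, $s'=t_{\alpha'}(c')$ for some $c$ with $\{a,b,c\}$ controlled, by 2-stability of $f^{-1}$. By (P2), $t_\alpha(c)$ is near $\Sigma$ and $\varphi(t_\alpha(c))\approx s'$.

It remains to treat a gap $(u,v)$ of $\Sigma$ of length greater than $2A^2$. By (6.1), or by definition if the gap is unbounded, $\varphi$ has slope at least $1/(2A)$ there. Also by (6.1), for $s\in\Sigma$,
$$\varphi(s)\le\varphi(u)+A\ \text{ if } s\le u,\qquad \varphi(s)\ge\varphi(v)-A\ \text{ if } s\ge v.$$
Since $\Sigma'$ is near $\varphi(\Sigma)$, there is a controlled $R$ such that $\varphi\big((u+R,v-R)\big)$ misses $\Sigma'$.

On $(u+R,v-R)$ the function $\psi\varphi(t)-t$ is therefore affine, and it is constant if the interval is unbounded. Its values at the finite ends are controlled, so it is controlled throughout. The remaining points of the gap are near $\Sigma$.

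Thus $GF$ is at bounded distance from the identity. By symmetry so is $FG$, and $F$ is a quasi-isometry.

*The map $F$ induces $f$.* Let $a\ne b$ be points of $\partial_*X$. By (6.2), $F([a,b])$ lies in a bounded neighbourhood of $[a',b']$. Hence $\partial F(a)\in\{a',b'\}$. There are at least two choices of $b$, so $\partial F(a)=a'$.

### 6.4. The center-exhaustive case

Now let $X$ be center-exhaustive, and assume only that $f^{\pm1}$ are 2-stable and quasi-Möbius. We show that both are power quasi-Möbius.

By Lemma 4.1(c), for every $N$-Morse line $\alpha$ in $X$ and every $M\ge N^+$, all gaps of $\Sigma_M(\alpha)$ have controlled length.

Let $\{a,b,c,d\}$ be $N$-Morse, let $\alpha=[a,b]$, and put $M=\max(N,N^+)$. Pass from $c$ to $d$ through boundary points representing consecutive elements of $\Sigma_M(\alpha)$. This takes at most $|t_\alpha(c)-t_\alpha(d)|+1$ steps. Each step has controlled cross-ratio with respect to $a,b$, and so does its image. Summing shows that $f$ is power quasi-Möbius.

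Next let $\alpha'$ be an $N_0$-Morse line in $Y$ from $a'$ to $b'$. A line $\alpha$ from $a$ to $b$ is $N$-Morse with $N$ controlled. List $\Sigma_{N^+}(\alpha)$ in increasing order as $t_\alpha(c_n)$, $n\in\mathbb Z$, with $\{a,b,c_n\}$ $N^+$-Morse. Put $s_n=t_{\alpha'}(c_n')$.

The differences $|s_{n+1}-s_n|$ are controlled, because $f$ is quasi-Möbius. Also $|s_n-s_0|\to\infty$ as $|n|\to\infty$, because $f^{-1}$ is quasi-Möbius. Lemma 6.1(c) then shows that $s_n\to\pm\infty$ as $n\to\pm\infty$.

So every point of $\alpha'$ is near the center of a controlled triple. Hence $Y$ is center-exhaustive, and the argument given for $f$ applies to $f^{-1}$. This completes the proof of Theorem B. ∎

## 7. Sharpness

Three rays glued at their origins form a UMB space with a coarse pole that is not center-exhaustive. So rigidity cannot be omitted from (4). The other two requirements need more work.

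### The coarse pole cannot be omitted

**Proposition 7.1.** *Every infinite locally finite tree $T$ lies in a locally finite tree $X$ that has the same boundary, has $\mathcal{QI}(X)=1$, and is not center-exhaustive.*

Such an $X$ is UMB and Morse boundary rigid. Its boundary may consist of exactly three points.

*Proof.* Enumerate the vertices of $T$ as $v_1,v_2,\dots$, and give $v_n$ height $n$. To *process* a vertex of height $h>0$, attach $k+3$ new children of height $h-1$, where $k$ is the number of vertices created so far. Then process these children, each completely before the next. Vertices of height 0 are leaves.

Process $v_1,v_2,\dots$ in turn. This attaches a finite tree $A_n$ of height $n$ at $v_n$, and we let $X$ be the resulting tree. It has the same boundary as $T$. All its lines lie in $T$, so it is not center-exhaustive.

Let $A(w)$ consist of $w$ and its descendants. By construction:

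$(\ddagger)$ If $w\ne w'$ have the same positive height and $w$ is processed first, then every non-leaf vertex of $A(w')$ has more than $|A(w)|$ children.

Let $F$ be a self-quasi-isometry with coarse inverse $G$, both sending vertices to vertices. Choose $c$ so that $d(GFx,x)\le c$ and $G([p,q])\subset\mathcal N_c([Gp,Gq])$ for all $x,p,q$.

Let $\ell$ be a leaf of $A_n$ with $n>2c$. A segment passing within $2c$ of $\ell$ has an endpoint within $4c$ of $\ell$, because in one direction it descends monotonically.

If no leaf is within $H$ of $F(\ell)$, then $F(\ell)$ is the midpoint of a segment $[p,q]$ of length $2H$. Then $[Gp,Gq]$ passes within $2c$ of $\ell$, so $Gp$ or $Gq$ is within $5c$ of $GF(\ell)$. This bounds $H$. Hence $F(\ell)$ is uniformly close to a leaf $\ell'$, and $G(\ell')$ is uniformly close to $\ell$.

Choose an integer $h\ge1$ such that neither $F$ nor $G$ identifies two vertices at distance $2h$. Choose an integer $H_1\ge h$, independent of $\ell$, with
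$$F(B(\ell,2h))\subset B(\ell',H_1),\qquad G(B(\ell',2h))\subset B(\ell,H_1).$$
With finitely many exceptions, $\ell$ has ancestors $u,w$ of heights $h,H_1$, and $\ell'$ has ancestors $u',w'$ of those heights.

Pick one leaf in $A(z)$ for each child $z$ of $u$. These leaves lie in $B(\ell,2h)$ and are pairwise at distance $2h$. Their $F$-images are distinct vertices of $B(\ell',H_1)$, and so they lie in $A(w')$. Thus $u$ has at most $|A(w')|$ children. Likewise $u'$ has at most $|A(w)|$ children. By $(\ddagger)$, $w=w'$, and so $d(\ell,\ell')\le2H_1$.

Therefore $F$ has bounded displacement on the leaves. Every other vertex is the median of three leaves, and quasi-isometries of trees coarsely preserve medians. So $F$ has bounded displacement. ∎

### UMB cannot be omitted

**Proposition 7.2.** *There is a geodesically complete CAT(0) space with infinite Morse boundary that is Morse boundary rigid but not UMB.*

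*Proof.* Let $V=\mathrm{SL}_3(\mathbb R)/\mathrm{SO}(3)$ and $o\in V$. Let $S$ be a union of finite 1-dense subsets of the spheres of radii $2^n$ about $o$. Form $X$ by attaching a 3-regular tree at each point of $S$. Then $X$ is proper, CAT(0) and geodesically complete. In particular it has a coarse pole.

A ray from $z\in V$ begins with a segment in $V$ of length $d(z,S)$, and this segment lies in a flat plane. Long segments in planes are not uniformly Morse, and $d(z,S)$ is unbounded. By (M1), $X$ is not UMB.

Let $F$ be a self-quasi-isometry with $\partial F=\mathrm{id}$. Each tree is attached at a cut point, so the lines in the trees are uniformly Morse in $X$. By (M6), $F$ has bounded displacement on the union $W$ of the trees.

If $z\in V$ and $w=F(z)\in W$, then $d(Fw,Fz)=d(Fw,w)$ is bounded, and hence so is $d(w,z)$. Thus $F(V)$ lies in a bounded neighbourhood of $V$. The same holds for a coarse inverse. So $F|_V$ is at bounded distance from a self-quasi-isometry of $V$.

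By Kleiner–Leeb [KL, Theorem 1.1.3], every self-quasi-isometry of $V$ is at bounded distance from an isometry. Let $g$ be an isometry at bounded distance from $F|_V$. Its displacement function is convex. It is bounded on $S$, hence uniformly bounded on the spheres of radii $2^n$, and hence bounded on $V$. So $F$ has bounded displacement. ∎

This completes the proof of Theorem A.

### "Power" cannot be omitted from Theorem B in general

Attach a ray to $\mathbb R$ at each point $2^n$, $n\ge1$, to get $X$. Attach one at each point $3^n$ to get $Y$. Both trees are lined, and the natural boundary bijection is 2-stable in both directions. Taking medians as centers, it replaces each cross-ratio $|2^i-2^j|$ by $|3^i-3^j|$.

In either tree, only finitely many pairs $i\ne j$ give a cross-ratio below a given bound. So the bijection and its inverse are quasi-Möbius. The bijection is not power quasi-Möbius, so by (M6) no quasi-isometry induces it.
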